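\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}_2}

\title{Pure graphs, splits and a short proof of the\\ essential decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

Genest's essential decomposition theorem says that a bicoloured graph with a split is pure whenever one of its essential decompositions consists of two pure graphs. We give a short proof. It rests on a test for purity which involves only the adjacency matrix of the given graph, and not the other members of its parity class.

\section{Introduction}

Pure graphs were introduced by Genest [8] to describe the transition systems that have no orthogonal cycle decomposition. Two conjectures behind that work were settled in 2026: the Cycle Double Cover Conjecture by OpenAI (see Geelen [7]) and Sabidussi's Compatibility Conjecture by Ulyanov [11]. Our subject is the fundamental theorem of [8], Theorem 2.5.14, which builds pure graphs from smaller ones along a split.

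A graph fails to be pure when some member of its parity class has a black anticlique. Genest passes to that member and transfers the anticlique to one side of the split. To do so, he must first show that the decompositions follow along as the graph is complemented. This is his Theorem 2.5.12, proved in eleven cases with the help of a calculus of substitution rules. The theory is continued in [5] and [9], which we have not been able to consult. The proof in [8] is the only one known to us.

We keep the idea of transferring an object to one side of the split, but we replace the anticlique by a set of vectors, called a witness, which lives in the original graph. The decompositions then never have to be compared across the class. A single orthogonality relation shows that every witness passes to one of the two smaller graphs.

The linear algebra is classical. The space $L(G)$ below is an isotropic system in the sense of Bouchet [1]. The moves are principal pivots in the sense of Tucker [10], and their interplay with changes of colour is described by Geelen [6] and by Brijder and Hoogeboom [3]. Our test for purity is close to a result of Brijder and Traldi [4, Theorem 4], who show that every transverse matroid of a graph comes from an independent set of vertices in a locally equivalent graph. What we add is the formulation of purity by witnesses and its application to splits. Everything we use is proved here.

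The proof occupies Sections 4 and 5. Section 6, which the proof does not need, recovers the eleven-case theorem by the same method.

\section{Preliminaries}

The notions in this section are those of [8]. A \emph{bicoloured graph} is a simple graph whose vertices are each black or white. Graphs are finite, except in a remark at the end of Section 5.

The graph $Gu$ is obtained from $G$ by reversing all adjacencies between neighbours of $u$ and, if $u$ is white, also reversing the colours of these neighbours. A \emph{move} on a set $U$ replaces $G$
\begin{itemize}
\item by $Gu$, where $U=\{u\}$ and $u$ is white, or
\item by $Guvu$, where $U=\{u,v\}$ and $u,v$ are adjacent black vertices.
\end{itemize}
The \emph{parity class} $[G]$ consists of the graphs that can be reached from $G$ by moves.

\begin{definition}
A \emph{black anticlique} is an independent set $A$ of black vertices such that every vertex outside $A$ has a neighbour in $A$. The graph $G$ and its class $[G]$ are \emph{pure} if no member of $[G]$ has a black anticlique.
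\end{definition}

Let $z$ be a black vertex and $v$ a neighbour of $z$. We write $G\{z,v\}$ for $Gvzv$ if $v$ is black, and for $Gvz$ if $v$ is white. The first is a move on $\{z,v\}$. The second is a move on $\{v\}$, which turns $z$ white, followed by a move on $\{z\}$.

Given a partition $V(G)=V_1\cup V_2$, let $N_i$ be the set of vertices of $V_i$ with a neighbour in the other part. The partition is a \emph{split} if $|V_1|,|V_2|\geq 2$ and every vertex of $N_1$ is adjacent to every vertex of $N_2$. In that case $G_i$ denotes the subgraph induced by $V_i$ together with a new, uncoloured vertex $z_i$ whose neighbourhood is $N_i$. Its \emph{root graphs} are
\begin{align*}
rw(G_i)&=G_i \text{ with $z_i$ white},\\
rb(G_i)&=G_i \text{ with $z_i$ black},\\
rc(G_i)&=rw(G_i)z_i \text{ with $z_i$ recoloured black},
\end{align*}
and its \emph{leaf graphs} are
\begin{align*}
lw(G_i)&=rb(G_i)-z_i,\\
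lb(G_i)&=rw(G_i)z_i-z_i,\\
lc_v(G_i)&=rb(G_i)\{z_i,v\}-z_i\qquad (v\in N_i).
\end{align*}

\begin{definition}
The \emph{essential decompositions} of $G$ along the split are the pairs
\[
\{rw(G_i),lw(G_j)\},\qquad \{rb(G_i),lb(G_j)\},\qquad \{rc(G_i),lc_v(G_j)\},
\]
with $\{i,j\}=\{1,2\}$ and $v\in N_j$. Those of $[G]$ are the corresponding pairs of parity classes.
\end{definition}

When no edge crosses the split, the third pair does not exist, and [8] puts a pair of empty graphs in its place. The empty graph is not pure, so this convention has no bearing on the theorem.

\section{Local complementation and witnesses}

We compute over $\F$. Let $M=M_G$ be the adjacency matrix of $G$, with diagonal entry $1$ at the white vertices and $0$ at the black ones. A vector $x\in\F^{V(G)}$ labels each vertex $u$ with the pair
\[
f_x(u)=\bigl(x_u,(Mx)_u\bigr).
\]
Let $L(G)$ be the space of all these labellings $f_x$. To \emph{swap} a labelling on a set $U$ is to interchange the two coordinates of the label of each vertex in $U$. For two labels, put $\langle (p,q),(p',q')\rangle=pq'+qp'$.

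\begin{lemma}\label{rules}\
\begin{enumerate}
\item[(i)] A move on $U$ changes $L(G)$ by swapping every labelling on $U$.
\item[(ii)] Reversing the colour of $u$ changes $L(G)$ by replacing each label $(p,q)$ at $u$ with $(p,p+q)$.
\item[(iii)] Restricting the labellings of $L(G)$ whose first coordinate at $u$ is $0$ gives exactly $L(G-u)$.
\item[(iv)] $\sum_u\langle f(u),g(u)\rangle=0$ for all $f,g\in L(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (ii) and (iii) are immediate from the definition, and (iv) says that $x^TMy+y^TMx=0$, which holds because $M$ is symmetric.

For (i), list $U$ first. We claim that the move replaces
\[
M=\begin{pmatrix}P&Q\\Q^T&R\end{pmatrix}
\quad\text{with}\quad
M'=\begin{pmatrix}P&PQ\\Q^TP&R+Q^TPQ\end{pmatrix}.
\]
For a white vertex we have $P=(1)$, and this is the definition of the move. For two black vertices we have $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The three complementations take the rows $m,n$ of $Q$ through
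\[
(m,n)\to(m,m+n)\to(n,m+n)\to(n,m).
\]
They change no colour, and off the diagonal they add to $R$ the matrix
\[
m^Tm+(m+n)^T(m+n)+n^Tn=m^Tn+n^Tm=Q^TPQ,
\]
whose diagonal is zero. This proves the claim.

In both cases $P^2=I$. Solving the first block equation for $x_1$ and substituting in the second, we get
\[
M\binom{x_1}{x_2}=\binom{y_1}{y_2}\iff M'\binom{y_1}{x_2}=\binom{x_1}{y_2}.\qedhere
\]
\end{proof}

In particular, a move is undone by repeating it, so $[H]=[G]$ for all $H\in[G]$.

\begin{definition}
A set $W\subset L(G)$ is a \emph{witness} of $G$ if, at each vertex, exactly one non-zero label occurs among the members of $W$, and this label is $(1,0)$ or $(0,1)$.
\end{definition}

\begin{proposition}\label{test}
A bicoloured graph is pure if and only if it has no witness.
\end{proposition}

\begin{proof}
By Lemma~\ref{rules}(i), moves turn witnesses into witnesses. Hence either all members of $[G]$ have one or none does.

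Suppose that $H\in[G]$ has a black anticlique $A$, and let $e_u$ be the unit vector at $u$. The labellings $f_{e_u}\in L(H)$ with $u\in A$ form a witness of $H$: the non-zero label is $(1,0)$ on $A$ and $(0,1)$ elsewhere.

Conversely, let $W$ be a witness of $G$, and let $A$ be the set of vertices where its non-zero label is $(1,0)$. A move on a set $U\subset A$ replaces $A$ with $A\setminus U$. Make such moves until none is left, so that $A$ is black and independent in the resulting graph. For $u\notin A$, some $f_x$ in the resulting witness has $(Mx)_u=1$. Since $x$ vanishes outside $A$, the vertex $u$ has a neighbour in $A$. Thus $A$ is a black anticlique.
\end{proof}

For example, on the white path with vertices $1,2,3,4$, the vector $e_2+e_3$ gives the labels $(0,1),(1,0),(1,0),(0,1)$. This labelling is a witness by itself, with $A=\{2,3\}$. The move on $\{2\}$ leaves the black anticlique $\{3\}$.

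\section{Essential decompositions}

\begin{theorem}[Genest {[8]} Theorem 2.5.14]\label{main}
Let $V_1\cup V_2$ be a split of a bicoloured graph $G$. If both classes in some essential decomposition of $[G]$ along this split are pure, then $[G]$ is pure.
\end{theorem}

\begin{proof}
We may take $G$ to be the member of the class from which the decomposition is formed. By symmetry, the decomposition consists of a root graph $H_1$ of $G_1$ and the matching leaf graph $H_2=K-z_2$ of $G_2$, where $K$ is listed in the table below. By Proposition~\ref{test}, it suffices to turn a witness of $G$ into a witness of $H_1$ or of $H_2$.

For $f=f_x\in L(G)$, put
\[
\alpha=\sum_{u\in N_1}x_u,\qquad \beta=\sum_{u\in N_2}x_u.
\]
The vertices of $V_2$ contribute $\beta$ to $(Mx)_u$ if $u\in N_1$, and nothing if $u\in V_1\setminus N_1$. So $f|_{V_1}$, with the label $(\beta,\alpha)$ added at $z_1$, belongs to $L(rb(G_1))$. Likewise $f|_{V_2}$, with the label $(\alpha,\beta)$ added at $z_2$, belongs to $L(rb(G_2))$.

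Carry these two labellings through the recolourings and moves that define $H_1$ and $K$, using Lemma~\ref{rules}(i) and (ii). We obtain $f'\in L(H_1)$ and $f''\in L(K)$ with the following labels at $z_1$ and $z_2$:
\[
\begin{array}{cc|cc|c}
H_1 & f'(z_1) & K & f''(z_2) & \lambda(f)\\ \hline
rw(G_1) & (\beta,\ \alpha+\beta) & rb(G_2) & (\alpha,\ \beta) & \alpha\\
rb(G_1) & (\beta,\ \alpha) & rw(G_2)z_2 & (\alpha+\beta,\ \alpha) & \alpha+\beta\\
rc(G_1) & (\alpha+\beta,\ \alpha) & rb(G_2)\{z_2,v\} & (\beta,\ \alpha) & \beta
\end{array}
\]
At all other vertices $f'$ and $f''$ agree with $f$, except that $f''$ is swapped at $v$ in the last row. In every row, \emph{the sum of the coordinates of $f'(z_1)$ equals the first coordinate of $f''(z_2)$}. Call this common value $\lambda(f)$.

Now let $W$ be a witness of $G$. If $\lambda(f)=0$ for all $f\in W$, then by Lemma~\ref{rules}(iii) the labellings $f''|_{V_2}$, $f\in W$, lie in $L(H_2)$. They form a witness of $H_2$.

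Otherwise some $f\in W$ has $\lambda(f)=1$, that is, $f'(z_1)$ is $(1,0)$ or $(0,1)$. Let $g\in W$. Since $W$ is a witness, $\langle f'(u),g'(u)\rangle=0$ for every $u\in V_1$. Lemma~\ref{rules}(iv), applied to $H_1$, then gives $\langle f'(z_1),g'(z_1)\rangle=0$, so $g'(z_1)$ is either zero or $f'(z_1)$. Hence $\{g'\mid g\in W\}$ is a witness of $H_1$.
\end{proof}

The proof also covers infinite graphs. Use vectors $x$ of finite support, and require of a witness that the principal submatrix $M[A]$ have finite rank, with $A$ as in the proof of Proposition~\ref{test}. For a black anticlique this rank is $0$. It stays finite throughout, because our operations only pass to principal submatrices, add matrices of finite rank, and change $A$ by finitely many vertices. A move on $U\subset A$ replaces $M[A]$ with the Schur complement of $P$ in it, and so lowers the rank by $|U|$. The process in Proposition~\ref{test} therefore still stops.

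\section{Invariance over the parity class}

It remains to explain why one may speak of \emph{the} six essential decompositions of $[G]$. We use the following known converse of Lemma~\ref{rules}(i) (see [3][6]).

\begin{lemma}\label{converse}
If $L(H')$ is obtained from $L(H)$ by swapping on a finite set $S$, then $H'\in[H]$.
\end{lemma}

\begin{proof}
A move of $H$ on $U\subset S$ replaces $S$ with $S\setminus U$, so we may assume that $S$ is black and independent in $H$. If $u\in S$, then swapping $f_{e_u}$ on $S$ gives a non-zero labelling whose first coordinates all vanish, and $L(H')$ contains no such labelling. Hence $S=\emptyset$ and $M_{H'}=M_H$.
\end{proof}

\begin{theorem}[Genest {[8]} Theorem 2.5.12]
A split of $G$ is a split of every member of $[G]$. The three pairs of classes with root graph on a given side of the split are, up to order, independent of the member chosen and of the vertex $v$.
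\end{theorem}

\begin{proof}
Let $L_0$ consist of those $f\in L(G)$ that remain in $L(G)$ when their labels on $V_2$ are set to zero. Swaps respect this definition. If $B$ is the $V_1\times V_2$ block of $M$, then $f_x\in L_0$ if and only if $B^T(x|_{V_1})=0$ and $B(x|_{V_2})=0$. So $L_0$ has codimension $2\operatorname{rank}B$, and $\operatorname{rank}B$ is constant over $[G]$, as Bouchet [2] observed. A partition into parts of size at least two is a split exactly when this rank is at most $1$, which proves the first assertion.

If $B=0$, each move acts on one side only, and the second assertion is clear. Suppose that $\operatorname{rank}B=1$. Then $L_0$ is defined by $\alpha=\beta=0$, so the three rows of the table correspond to the three non-zero linear forms $\lambda$ on $L(G)/L_0$. Fix one of them, and let $\mu,\nu$ be the other two. Since $N_1$ and $N_2$ are non-empty, the maps $f\mapsto f'$ and $f\mapsto f''$ are onto $L(H_1)$ and $L(K)$. The table and Lemma~\ref{rules}(iii) now show that, up to a swap at $z_1$ or at $v$,
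\begin{align*}
L(H_1)&=\{f|_{V_1}\text{ with the label }(\mu(f),\nu(f))\text{ at }z_1\mid f\in L(G)\},\\
L(H_2)&=\{f|_{V_2}\mid f\in L(G),\ \lambda(f)=0\}.
\end{align*}
A move of $G$ carries $L(G)$, $L_0$ and the three forms to their counterparts in the new graph, so it changes these two spaces only by swaps. So does a different choice of $v$. By Lemma~\ref{converse}, the classes $[H_1]$ and $[H_2]$ are unchanged.
\end{proof}

\section{References}

\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[1] Bouchet, A., Isotropic systems, \emph{European J. Combin.} {\bf 8} (1987), 231--244.

[2] Bouchet, A., Connectivity of isotropic systems, \emph{Ann. New York Acad. Sci.} {\bf 555} (1989), 81--93.

[3] Brijder, R.; Hoogeboom, H. J., The group structure of pivot and loop complementation on graphs and set systems, \emph{European J. Combin.} {\bf 32} (2011), 1353--1367.

[4] Brijder, R.; Traldi, L., Isotropic matroids I: Multimatroids and neighborhoods, arXiv:1503.04406 (2015).

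[5] Fleischner, H.; Genest, F.; Jackson, B., Compatible circuit decompositions of 4-regular graphs, \emph{J. Graph Theory} {\bf 56} (2007), 227--240.

[6] Geelen, J. F., A generalization of Tutte's characterization of totally unimodular matrices, \emph{J. Combin. Theory Ser. B} {\bf 70} (1997), 101--117.

[7] Geelen, J., OpenAI's proof of the Cycle Double Cover Theorem, arXiv:2607.15399 (2026).

[8] Genest, F., \emph{Graphes eul\'eriens et compl\'ementarit\'e locale}, Ph.D. thesis, Universit\'e de Montr\'eal (2001), arXiv:math/0701421.

[9] Genest, F., Circle graphs and the Cycle Double Cover Conjecture, \emph{Discrete Math.} {\bf 309} (2009), 3714--3725.

[10] Tucker, A. W., A combinatorial equivalence of matrices, \emph{Combinatorial Analysis}, Proc. Sympos. Appl. Math. {\bf 10}, Amer. Math. Soc. (1960), 129--140.

[11] Ulyanov, N., Graph Puzzles III.1: A proof of Sabidussi's compatibility conjecture, arXiv:2607.13225 (2026).

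\end{document}
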